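# $C^1$ Anosov diffeomorphisms for which Pesin theory fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Tian extended much of Katok's theory to $C^1$ diffeomorphisms with a hyperbolic measure whose stable and unstable bundles are dominated. They asked whether the Lyapunov exponents of such a measure are approximated by those of periodic orbits, a question open even for Anosov diffeomorphisms. We show that the answer is no, and that two other main theorems of Pesin theory fail in the same uniformly hyperbolic setting.

We construct a volume-preserving $C^1$ Anosov diffeomorphism of $\mathbb T^3$ with the periodic eigenvalues of a linear map, for which volume has different exponents and no strong stable manifolds. We also construct a $C^1$ Anosov diffeomorphism of $\mathbb T^3$ whose physical measure is not exact dimensional, so the Eckmann–Ruelle conjecture is false in class $C^1$ even under uniform hyperbolicity. Finally, in any dimension, periodic approximation of exponents holds on a $C^1$ neighborhood of a transitive Anosov diffeomorphism if and only if there is a dominated splitting into lines.

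## 1. Introduction

Pesin theory describes a diffeomorphism near the typical orbits of an invariant measure in terms of Lyapunov exponents. For a hyperbolic ergodic measure of a $C^{1+\alpha}$ diffeomorphism, three of its main conclusions are the following.

- **(P1)** The measure and all its exponents are approximated by periodic orbits [Kat, WS, Kal].
- **(P2)** Each negative exponent has its own stable manifold [Pe, Ru].
- **(P3)** The measure is exact dimensional. This is the Eckmann–Ruelle conjecture [ER], proved by Barreira, Pesin and Schmeling [BPS] after [Yo, LY].

All the proofs use the Hölder continuity of the derivative. Pugh [Pu] and Bonatti, Crovisier and Shinohara [BCS] showed that stable manifolds may fail to exist without it. On the other hand, suppose the splitting into stable and unstable bundles is dominated. Then Abdenur, Bonatti and Crovisier [ABC] and Sun and Tian [ST] recovered stable manifolds, shadowing, horseshoes and a Livšic theorem in class $C^1$. This leads to the following question.

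> **Is domination between the stable and unstable bundles, or even uniform hyperbolicity, enough for (P1)–(P3) in class $C^1$?**

The known positive results require more. Sun and Tian prove (P1) when the whole Oseledec splitting is dominated [ST, Theorem 3.17]. Their Questions 3.21 and 3.22 ask whether this hypothesis can be dropped, the second for Anosov diffeomorphisms. The recent $C^1$ Ledrappier–Young theory of Gan, Tong and Yang [GTY] and Tong [To] also rests on domination of the Oseledec splitting.

The closest negative result is due to Bochi [Bo2], who constructed a continuous linear cocycle over an expanding map for which periodic approximation fails. A cocycle can be prescribed freely over a fixed base. A derivative cannot, since changing it changes the orbits. Earlier measures without pointwise dimension occur for interval maps with zero exponent [LM] and for Hölder homeomorphisms [PW].

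We answer the question negatively for all three statements. Our results include:

1. failure of (P1) and (P2) for the volume of a conservative $C^1$ Anosov diffeomorphism;
2. failure of (P3) for the physical measure of a $C^1$ Anosov diffeomorphism;
3. a dichotomy showing that the extra domination in [ST] is necessary for (P1) to hold robustly.

The examples are $C^1$ limits of conjugates $HgH^{-1}$ of a map $g$ that is conformal on a field of planes. This fixes the periodic eigenvalues. At a point where $DH$ is very eccentric, a large shear becomes $C^1$-small after conjugation by $H$. We perform many such shears along an orbit and then undo them. The result is a new conjugacy whose eccentricity is far larger but has almost the same exponential rate. A variant with staircase shears distorts the measure at one scale and leaves this mechanism intact at smaller scales.

Several ingredients are borrowed. Approximation by conjugation is due to Anosov and Katok [AK]. The limit cocycle is modelled on the non-uniform cocycles of Herman [He] and Walters [Wa]. Rotating small discs along a tower is a technique of Mañé and Bochi [Bo1]. Enlarging a small map by conjugation is the idea behind distortion elements [CF]. Hyperbolicity of piecewise linear shears is classical, see [Wo], and the averaging over directions in Section 6 is Marstrand's [Ma].

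## 2. Preliminaries

### 2.1. Lyapunov exponents & pointwise dimension

Let $X$ be a closed Riemannian manifold of dimension $d$, and let $f\in\operatorname{Diff}^1(X)$. An invariant splitting $E_1\oplus\dots\oplus E_l$ is *dominated* if, for some $n$, we have $\|Df^nv\|\le\frac12\|Df^nv'\|$ for all unit vectors $v\in E_i(x)$, $v'\in E_{i+1}(x)$.

For an ergodic measure $\mu$, the sum of the $i$ largest exponents is
$$\Theta_i(f,\mu)=\inf_n\frac1n\int\log\|{\wedge^i}Df^n\|\,d\mu .$$
It is upper semicontinuous in $\mu$. We say that $\mu$ has *periodic approximation* if there are periodic measures converging to $\mu$ in the weak$^*$ topology whose exponents converge to those of $\mu$.

For $\chi<0$ put
$$\mathcal W^\chi_f(x)=\Big\{y:\ \limsup_{n\to\infty}\tfrac1n\log\operatorname{dist}(f^nx,f^ny)\le\chi\Big\}.$$
Statement (P2) says that if $\chi$ is a negative exponent, then this set is almost surely an immersed manifold, tangent to the Oseledec spaces with exponents at most $\chi$.

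The lower and upper *pointwise dimensions* $\underline{\dim}_\mu(x)$ and $\overline{\dim}_\mu(x)$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. They are $f$-invariant, hence almost everywhere constant. The measure is *exact dimensional* if they coincide.

### 2.2. Flat sets

**Definition 2.1.** Let $g\in\operatorname{Diff}^1(X)$. A compact invariant set $\Lambda$ is *flat, with ratio $\lambda>0$,* if a neighborhood $U$ of $\Lambda$ has a $C^1$ atlas with values in $\mathbb C\times\mathbb R^{d-2}$ such that:

- coordinate changes are locally of the form $(z,s)\mapsto(z+c,\psi(s))$;
- near each point of $\Lambda$, the map $g$ has the form $(z,s)\mapsto(\lambda Oz+c,\psi(s))$ with $O\in O(2)$;
- the bundle $F=\ker dz$ is trivial.

**Example 2.2.** Let $A\in SL(3,\mathbb Z)$ have non-real eigenvalues $\alpha,\bar\alpha$ of modulus $\lambda<1$. The companion matrix of $t^3-t-1$ is an example. Let $e$ be an eigenvector for $\lambda^{-2}$, and let $\phi:\mathbb T^3\to\mathbb R$ be smooth and $C^1$-small. Then $g_\phi(x)=Ax+\phi(x)e$ is Anosov.

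Its stable foliation has codimension one, so it is $C^1$ [HP]. Take for $s$ a local first integral of this foliation, and for $z$ the linear function with $z(e)=0$ and $z\circ A=\alpha z$. These charts show that $\mathbb T^3$ is flat for $g_\phi$.

We shrink $U$ and fix a finite atlas whose charts extend to slightly larger sets. The sets $\{s=\text{const}\}$ are called *plaques*. Their tangent bundle $E$ is identified with $\mathbb C$ by $dz$. After fixing a continuous trivialization of $F$, derivatives become matrices on $\mathbb C\oplus\mathbb R^{d-2}$. Let $L\ge2$ bound these matrices for $g^{\pm1}$, as well as the Lipschitz constants of $g^{\pm1}$.

A *leafwise map* is a $C^1$ diffeomorphism supported in $U$ that moves each point inside its plaque, by less than a fixed small distance, and preserves area on plaques. Its derivative has the form
$$\begin{pmatrix}C&*\\0&J\end{pmatrix},\qquad \det C=1. \tag{2.1}$$
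The block $J$ only compares the trivializations at a point and at its image. It is therefore a continuous function of these two points, equal to $I$ when they coincide.

## 3. Results

### 3.1. Periodic orbits & strong stable manifolds

Let $A$ and $\lambda$ be as in Example 2.2.

**Theorem 3.1.** *Every $C^1$ neighborhood of $A$ contains a volume-preserving Anosov diffeomorphism $f$, conjugate to $A$ by a volume-preserving homeomorphism, with the following properties.*

1. *If $f^q(p)=p$, then $Df^q(p)$ has the same eigenvalues as $A^q$.*
2. *Volume is ergodic, and its exponents are $\log\lambda-\kappa<\log\lambda+\kappa<-2\log\lambda$ for some $\kappa>0$.*
3. *$\mathcal W_f^{\log\lambda-\kappa}(x)=\{x\}$ for every $x\in\mathbb T^3$.*

Every periodic orbit has the exponents $\log\lambda,\log\lambda,-2\log\lambda$. So Questions 3.21 and 3.22 of [ST] both have a negative answer.

### 3.2. Dimension of physical measures

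**Theorem 3.2.** *Every $C^1$ neighborhood of $A$ contains an Anosov diffeomorphism with an ergodic physical measure $\mu$, whose basin has full volume, such that*
$$\underline{\dim}_\mu(x)<\overline{\dim}_\mu(x)\quad\text{for $\mu$-almost every }x .$$

### 3.3. Necessity of domination

**Theorem 3.3.** *For a transitive $C^1$ Anosov diffeomorphism $f_0$ of a closed manifold, the following are equivalent.*

1. *$f_0$ has a dominated splitting into line bundles.*
2. *For every $f$ in some $C^1$ neighborhood of $f_0$, every ergodic measure has periodic approximation.*

*If $d=3$ and these conditions fail, then $f_0$ is a $C^1$ limit of diffeomorphisms $f$ with an ergodic measure that violates (P1), (P2) and (P3) simultaneously. Here (P2) fails for $f$ or for $f^{-1}$.*

### 3.4. The general theorem

**Theorem 3.4.** *Let $\Lambda$ be a flat set of $g$ with ratio $\lambda$, and let $\nu$ be a nonatomic ergodic measure on $\Lambda$. Every $C^1$ neighborhood of $g$ contains a diffeomorphism $f=HgH^{-1}$, where the homeomorphism $H$ is a uniform limit of leafwise maps, such that the following hold for $\mu=H_*\nu$.*

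1. *Corresponding periodic orbits of $f$ and $g$ have the same eigenvalues.*
2. *The exponents of $\mu$ are those of $\nu$, with the pair $\log\lambda,\log\lambda$ replaced by $\log\lambda\pm\kappa$ for some $\kappa>0$.*

*Suppose moreover that $d=3$ and that $\Lambda$ is hyperbolic with stable bundle $E$. Let $h$ be the entropy of $\nu$ and $\chi^u$ its positive exponent. Then we can also require the following.*

3. *$\mathcal W^\chi_f(x)=\{x\}$ for all $x\in H(\Lambda)$ and all $\chi<\log\lambda$.*
4. *If $0<h<2|\log\lambda|$, then $\mu$-almost everywhere*
$$\underline{\dim}_\mu\le\Delta<\overline{\dim}_\mu,\qquad\text{where }\ \Delta=\frac h{|\log\lambda|}+\frac h{\chi^u}.$$

**Remark 3.5.** Take $g=A$. Then every ergodic measure of positive, non-maximal entropy can be made not exact dimensional by a $C^1$-small volume-preserving perturbation. Our method leaves the following case open.

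**Question 3.6.** Is the measure of maximal entropy of a $C^1$ Anosov diffeomorphism always exact dimensional?

We prove these theorems in Section 7.

## 4. Levers, shears & a perturbation lemma

From now on $g$, $\Lambda$ and $\nu$ are as in Theorem 3.4. Fix disjoint open sets $V_1,\dots,V_b$, each relatively compact in a chart, whose union has full $\nu$-measure.

### 4.1. Levers

For a unit vector $v\in\mathbb C=\mathbb R^2$, let $\mathsf n_v(z,s)=(\det(v,z)\,v,0)$. If $C$ is a $2\times2$ matrix with $|\det C|=1$, then on $\mathbb C$ we have
$$\|C\mathsf n_vC^{-1}\|=|Cv|^2,\qquad \min_{|v|=1}|Cv|=\|C\|^{-1}. \tag{4.1}$$

**Definition 4.1.** Let $H$ be leafwise. A point $x\in\Lambda$ is *neutral* if $\|DH(x)\|<2$ and $\|DH(x)^{-1}\|<2$. It is *$M$-soft* if $\|DH(x)\,\mathsf n_v\,DH(x)^{-1}\|<1/M$ for some unit vector $v$.

A *lever* is a tuple $(H,Y,T,P,M)$, where $Y\subset\Lambda$ is compact and $\nu(Y)>0$, such that:

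- the sets $g^jY$, $|j|\le T$, are pairwise disjoint;
- every $y\in Y$ is $M$-soft;
- for every $y\in Y$, at least $P$ of the points $g^{-T}y,\dots,g^{-1}y$ are neutral, and so are at least $P$ of the points $gy,\dots,g^Ty$.

The *rate* of the lever is $\nu(Y)\log M$.

**Remark 4.2.** Since $Y$ is compact, the last two conditions hold with a uniform margin. They are also unaffected if $DH$ is multiplied on the right by $\operatorname{diag}(e^{i\theta},I)$. One may always decrease $M$.

Fix a lever, small numbers $\eta,\epsilon>0$, and a number $S>0$. We introduce a large integer $N$ and put
$$k=\lfloor(1-\eta)\nu(Y)N\rfloor,\qquad \omega=N^2 .$$
The notation $o(\cdot)$ refers to $N\to\infty$ with the other data fixed. Constants in $O(\eta)$ depend only on $d$.

We call $H'=HK$ an *$\epsilon$-move* of $H$ if $K$ is leafwise, $K$ is $o(1)$-close to the identity in $C^0$, and
$$H'gH'^{-1}=\Xi\circ HgH^{-1}\quad\text{with}\quad \operatorname{dist}_{C^1}(\Xi,\mathrm{id})\le C_*\epsilon .$$
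Here $C_*$ depends only on the atlas and the trivialization. For large $N$, the map $H'$ is again leafwise.

### 4.2. Shears in a cylinder

Let $Z_t=\{(z,s):|z|\le t,\ |s|_\infty\le t\}$. We call $Z_{1-3\eta}$ the *core*. Choose smooth functions $\chi_0,\chi_1$ with values in $[0,1]$ as follows.

- The function $\chi_0$ is radial in $z$, is supported in $\operatorname{int}Z_1$, and equals $1$ on $Z_{1-\eta}$.
- The function $\chi_1$ is supported in $Z_{1-\eta}$ and equals $1$ on $Z_{1-2\eta}$.

The maps $\operatorname{rot}_\theta(z,s)=(e^{i\theta\chi_0(z,s)}z,s)$ form a flow that preserves area on each disc. There is a constant $a_\eta$ with $\|D\operatorname{rot}_\theta-I\|\le a_\eta|\theta|$ for $|\theta|\le\pi$. We assume
$$\pi a_\eta\le\epsilon P,\qquad S\le\epsilon\max\{M,P\}. \tag{4.2}$$

A *profile* is a smooth function $\varphi:\mathbb R\to\mathbb R$ with $\varphi(t+\frac12)=-\varphi(t)$ and $|\varphi'|\le S$. It may depend on $N$. It has a periodic primitive $\Psi$, and $|\varphi|,|\Psi|\le S$.

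Write $z=z_1+iz_2$. On each disc $\{s=\text{const}\}$ consider the Hamiltonian
$$\omega^{-2}\chi_1\Psi(\omega z_2)\ \text{ for odd } l,\qquad -\omega^{-2}\chi_1\Psi(\omega z_1)\ \text{ for even } l .$$
Let $\sigma_l^t$ be its flow and $\sigma_l=\sigma_l^1$. Put $v_l=1$ for odd $l$ and $v_l=i$ for even $l$.

The derivative of the vector field, in all the variables $(z,s)$, is $\pm\chi_1\varphi'\,\mathsf n_{v_l}+O(1/\omega)$. Since $\mathsf n_{v_l}^2=0$, the variational equation gives
$$D\sigma_l^t=I+b\,\mathsf n_{v_l}+o(1),\qquad |b|\le S|t|,\quad |t|\le1, \tag{4.3}$$
uniformly in the profile. Here $b$ depends on the point.

Each $\sigma_l$ moves points by $O(1/\omega)$, and $k/\omega\to0$. Hence, on a fixed neighborhood of the core and for all $l\le k$,
$$\sigma_l\cdots\sigma_1(z,s)=\big(\omega^{-1}G_l\cdots G_1(\omega z),\,s\big). \tag{4.4}$$
Here $G_l(\zeta)=\zeta+\varphi(\zeta_2)$ for odd $l$, and $G_l(\zeta)=\zeta+i\varphi(\zeta_1)$ for even $l$. We write $G=G_k\cdots G_1$.

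### 4.3. The perturbation lemma

Let $\Gamma_N$ be the set of points of $\Lambda$ that visit $Y$ at least $(1-\eta/2)\nu(Y)N$ times during each of the time intervals $(T,N-T)$ and $(-N+T,-T)$. By Birkhoff's theorem, $\nu(\Gamma_N)\to1$.

A *cell* is a set $Q=\Phi(Z_1)$ contained in some $V_i$, where in coordinates
$$\Phi(z,s)=(c+u'e^{i\vartheta}z,\ s_0+ws),\qquad 0<w\le L^{-2N},\quad 0<u'\le L^{-3N}w .$$
A finite family of cells is *admissible* if each $Q$ contains a point $x_Q\in\Gamma_N$ and the sets $g^j(\operatorname{int}Q)$, over all $Q$ and all $|j|\le N$, are pairwise disjoint. Put $\Phi_j=g^j\circ\Phi$.

**Lemma 4.3.** *Assume (4.2) and let $N$ be large. For every profile and every admissible family there is an $\epsilon$-move $H'=HK$, with $K$ supported in the sets $g^j(\operatorname{int}Q)$, such that:*

1. *On $g^jQ$ we have $K=\Phi_jK_j\Phi_j^{-1}$, where $K_0=\sigma_k\cdots\sigma_1$. If $S\le\epsilon M$, then every $K_j$ has the form $\operatorname{rot}_\theta\,\sigma_l\cdots\sigma_1$ with $0\le l\le k$.*
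2. *For $x\in\Lambda\cap\operatorname{int}Q$, at least $\eta\nu(Y)N/2$ of the points $g^jx$ with $-N\le j<0$ are neutral for $H'$. The same holds for $0<j\le N$.*

**Proof.** **Step 1.** *Definition of $K$.*

Fix $Q$. If $g^tx_Q\in Y$, call $[t-T,t+T]$ a *passage*. Distinct passages are disjoint. Each of the intervals $(-N,0)$ and $(0,N)$ contains at least $k+\eta\nu(Y)N/2$ passages.

We use the $k$ passages nearest to $0$ on each side. In chronological order they will perform
$$\sigma_1,\dots,\sigma_k,\ \sigma_k^{-1},\dots,\sigma_1^{-1}.$$
To perform $\sigma_l^{\pm1}$, we assign to the times $j$ of the passage diffeomorphisms $\tau_j$ of $Z_1$ whose ordered product is $\sigma_l^{\pm1}$. At every time not mentioned below, $\tau_j=\mathrm{id}$.

Suppose first that $S\le\epsilon M$. Let $v$ be a direction witnessing that $g^tx_Q$ is $M$-soft. The map $\Phi_t$ is a similarity on discs, so there is $|\theta|\le\pi$ such that $D\Phi_t$ sends $e^{i\theta}v_l$ to a multiple of $v$. We put:

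- $\tau_j=\operatorname{rot}_{\theta/P}$ at $P$ neutral times before $t$;
- $\tau_t=\operatorname{rot}_\theta\,\sigma_l^{\pm1}\operatorname{rot}_{-\theta}$;
- $\tau_j=\operatorname{rot}_{-\theta/P}$ at $P$ neutral times after $t$.

The support of $\sigma_l$ lies in $Z_{1-\eta}$. Therefore $\tau_t$ is the conjugate of $\sigma_l^{\pm1}$ by the rigid rotation through $\theta$.

If $S>\epsilon M$, then $S\le\epsilon P$. In this case we put $\tau_j=\sigma_l^{\pm1/P}$ at $P$ neutral times of the passage.

Now let $K_{-N}=\mathrm{id}$ and $K_j=\tau_jK_{j-1}$. Then $K_j=\mathrm{id}$ before the first used passage and after the last one. Define $K$ as in (1), and as the identity elsewhere. It is leafwise.

The sets $g^jQ$ have diameter $o(1)$, so $DH$ varies by $o(1)$ on each of them. Thus the neutral times of the unused passages give (2), by Remark 4.2.

**Step 2.** *The $C^1$ estimate.*

We have $\Xi=H\Xi_0H^{-1}$, where $\Xi_0=KgK^{-1}g^{-1}$. The map $\Xi_0$ equals $\Phi_j\tau_j\Phi_j^{-1}$ on $g^jQ$ and is the identity elsewhere.

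Conjugation by $\Phi_j$ acts on the blocks of $D\tau_j$ as follows. It conjugates the upper left block by an orthogonal matrix. It multiplies the size of the upper right block by $O(L^{2N}u'/w)=o(1)$. The lower right block of the result is $I+o(1)$, by (2.1).

Write $D_j=DH(g^jx_Q)$. Since $D\Xi_0$ is bounded independently of $N$, on $H(g^jQ)$ we obtain
$$D\Xi-I=D_j(D\Xi_0-I)D_j^{-1}+o(1).$$
At a neutral time, (4.2) and (4.3) give $\|D\Xi_0-I\|\le\epsilon+o(1)$. Hence $\|D\Xi-I\|\le4\epsilon+o(1)$.

At the soft time $t$ we have $D\Xi_0-I=b\,\mathsf n_v+o(1)$ with $|b|\le S$. Hence $\|D\Xi-I\|\le S/M+o(1)\le\epsilon+o(1)$.

Finally, $\Xi$ moves points by $o(1)$. ∎

### 4.4. Tent shears & random cells

Let $m\ge3$ be an integer and put $\varphi_0(t)=m(\operatorname{dist}(t,\mathbb Z)-\frac14)$. Define $G^0_l$ and $G^0$ as above, using $\varphi_0$ in place of $\varphi$.

Call $\zeta\in\mathbb C$ *regular* if, in computing $G^0(\zeta)$, each of the $k$ arguments of $\varphi_0$ is at distance more than $\eta/(4k)$ from $\frac12\mathbb Z$.

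**Lemma 4.4.** *The regular points form a $\mathbb Z^2$-periodic set of density at least $1-\eta$. If $\zeta$ is regular, then $G^0$ is affine on the ball of radius $\eta(m+1)^{-k}/(4k)$ about $\zeta$. Its derivative there has determinant $1$, and*
$$(m-1)^k\le\|DG^0(\zeta)\|\le(m+1)^k .$$

**Proof.** The maps $G^0_l$ induce area-preserving maps of $\mathbb C/\mathbb Z^2$. So each of the $k$ conditions excludes a set of density $\eta/k$. These maps and their inverses are $(m+1)$-Lipschitz, which gives the radius and the upper bound.

If $|\xi_2|\ge|\xi_1|$, then $|\xi_1\pm m\xi_2|\ge(m-1)|\xi_2|$, and the same holds with the indices exchanged. So the maximum norm of the successive images of $(0,1)$ grows by a factor at least $m-1$ at each step. ∎

We place cells at random, so that a possibly singular measure sees them as Lebesgue measure does. Fix a $\mathbb Z^2$-periodic family of disjoint closed discs, with finitely many per period and total density at least $1-\eta$.

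Given $w\le L^{-2N}$, put $u=L^{-3N}w$. Scale the discs by $u$, and take their products with the cubes of side $2w$ of a tiling of $\mathbb R^{d-2}$. Translate this configuration by a vector uniformly distributed over a period. Then rotate the $z$-plane by an independent uniform angle $\vartheta$. We use the resulting cylinders in the chart of each $V_i$. Their radii $u'$ are at most $u$, and $u'/u$ takes finitely many values, depending only on $\eta$.

The *position* of a point $x$ is its location in the original configuration, modulo periods. For each value of $\vartheta$ it is uniformly distributed. Hence **the position is independent of $\vartheta$**. It determines whether $x$ lies in a cylinder, and if so it determines $u'$ and $\Phi^{-1}(x)$.

Let $\mathcal S\subset\mathbb C$ be any $\mathbb Z^2$-periodic Borel set of density at least $1-2\eta$. For large $N$ and every $x\in\bigcup V_i$,
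$$\mathbb P\big(x=\Phi(z,s)\text{ with }(z,s)\text{ in the core and }\omega z\in\mathcal S\big)\ge1-O(\eta). \tag{4.5}$$
When $\mathcal S$ is the regular set, we say that such an $x$ is in *regular position*.

## 5. Existence of strong levers

**Proposition 5.1.** *Let $(H,Y,T,P,M)$ be a lever. Let $m\ge3$ be an integer such that (4.2) holds with $S=m$. For every $P'$ and all large $N$, there are an $\epsilon$-move $H'$ of $H$ and a lever $(H',Y',N,P',M')$ with*
$$(2N+1)\nu(Y')\ge1-O(\eta),\qquad \nu(Y')\log M'\ge(1-O(\eta))\,\nu(Y)\log(m-1).$$

**Proof.** By Rokhlin's lemma there is a set $\Omega_0$ whose iterates $g^j\Omega_0$, $|j|\le N$, are disjoint and cover measure at least $1-\eta$. Each iterate is again the base of such a tower. One of them meets $\Gamma_N$ in measure at least $(1-2\eta)/(2N+1)$.

So there is a compact set $\Omega\subset\Gamma_N\cap\bigcup V_i$ whose iterates for $|j|\le N$ are disjoint, with $(2N+1)\nu(\Omega)\ge1-3\eta$. If $w$ is small enough, the random cylinders meeting $\Omega$ form an admissible family.

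By (4.5) and Fubini's theorem, for some placement the points of $\Omega$ in regular position have measure at least $(1-O(\eta))\nu(\Omega)$. Let $Y'$ be a compact set of such points, of nearly the same measure.

Let $\varphi$ be the convolution of $\varphi_0$ with an even smooth probability density supported in $[-\eta/(8k),\eta/(8k)]$. This is a profile, and $G=G^0$ near every regular point. Apply Lemma 4.3. Its part (2) supplies $P'$ neutral times on each side once $N$ is large.

Let $y\in Y'$. By (4.4), the matrix $DK(y)$ is block diagonal, and its upper block is conjugate by a rotation to $DG^0$ at a regular point. Let $v$ be the most contracted direction of that block. By (4.1) and Lemma 4.4,
$$\|DH'(y)\,\mathsf n_v\,DH'(y)^{-1}\|\le C_H(m-1)^{-2k},\qquad C_H=\sup\|DH\|\cdot\sup\|DH^{-1}\|.$$
So we may take $M'=(m-1)^{2k}/(2C_H)$. Then
$$\log M'=(1-\eta+o(1))\,2N\,\nu(Y)\log(m-1),$$
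and the bound on the rate follows. ∎

The factor $2$ in the exponent $2k$ is essential. It pays for the half of the tower that is spent undoing the shears.

## 6. Distortion of dimension

In this section the hypotheses of Theorem 3.4(4) are in force. Put
$$\delta=h/|\log\lambda|\in(0,2),\qquad \delta'=h/\chi^u,$$
so that $\Delta=\delta+\delta'$. For $x\in V_i$, let
$$R(x;r,t)=\{y:|z(y)-z(x)|\le r,\ |s(y)-s(x)|\le t\}.$$

### 6.1. Boxes & towers

Fix a small $\epsilon_0>0$, and let $B_{p,q}(x)$ be the set of points whose orbits stay $\epsilon_0$-close to that of $x$ for $-p\le j\le q$. Since $g|_\Lambda$ is expansive, the Brin–Katok formula [BK] holds at this fixed radius:
$$-\tfrac1q\log\nu(B_{0,q}(x))\to h\quad\text{almost everywhere.}$$
Fix a set $\Lambda_0$ of measure at least $7/8$ on which the convergence is uniform.

**Lemma 6.1.** *For $\nu$-almost every $x$,*
$$\frac{\log\nu(R(x;r,t))}{\delta\log r+\delta'\log t}\longrightarrow1\qquad\text{as }r,t\to0 .$$

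**Proof.** If $g^{-p}x\in\Lambda_0$, then
$$\nu(B_{p,q}(x))=\nu(B_{0,p+q}(g^{-p}x))=e^{-(p+q)(h+o(1))}.$$
For almost every $x$, the ratios of consecutive such times $p$ tend to $1$. By monotonicity in $p$, the estimate holds as $p,q\to\infty$ without restriction.

The map $g$ multiplies differences of $z$-coordinates by exactly $\lambda$. For $y\in B_{p,q}(x)$, it sends the $s$-segment joining $g^jx$ to the plaque of $g^jy$ onto the next such segment. These segments are exponentially short when $q-j$ is large. By uniform continuity of $Dg$ and Birkhoff's theorem, their length is multiplied by $e^{q\chi^u+o(q)}$ between times $0$ and $q$.

Hence $B_{p,q}(x)$ contains, and is contained in, boxes with $r=\lambda^pe^{O(1)}$ and $t=e^{-q\chi^u+o(q)}$. The lemma follows. ∎

Rokhlin's lemma gives no control on the size of cells. We now need cells that are only exponentially small in $N$, at a rate independent of the lever.

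**Lemma 6.2.** *There is $C_1=C_1(g,\nu)$ with the following property. Let $N$ be large and let $\Gamma\subset\Lambda$ satisfy $\nu(\Gamma)\ge1/2$. Then there is $\Omega\subset\Gamma$ with $\nu(\Omega)\ge1/(C_1N)$ whose $e^{-C_1N}$-neighborhood $\widehat\Omega$ has pairwise disjoint iterates $g^j\widehat\Omega$, $|j|\le N$.*

**Proof.** Put $q=C_2N$ and $\varrho=L^{-2q}$, with an integer $C_2$ to be chosen. Call $x\in\Lambda$ *short* if $\operatorname{dist}(x,g^jx)\le3\varrho$ for some $1\le j\le2N$. Up to time $q$, the orbit of such a point is $j$-periodic with error at most $3qL^q\varrho=o(1)$.

Partition $\Lambda$ into $b_0$ sets of diameter at most $\epsilon_0/2$. Group the short points according to $j$ and their first $j$ symbols. There are at most $2Nb_0^{2N}$ groups, and each lies in $B_{0,q}(x)$ for any of its points $x$. So the short points in $\Lambda_0$ have measure at most $2Nb_0^{2N}e^{-qh/2}$. This tends to $0$ if $C_2$ is large. Hence the set $\Gamma'$ of non-short points of $\Gamma$ has measure at least $1/4$.

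Partition $X$ into Borel sets of diameter at most $\varrho$, so that each ball of radius $\varrho$ meets at most $b_1$ of them, with $b_1$ independent of $\varrho$. Mark the atoms independently, each with probability $1/(4b_1N)$.

Let $\Omega$ consist of those $x\in\Gamma'$ whose atom is marked, while no atom meeting $\bigcup_{j=1}^{2N}B(g^jx,\varrho)$ is marked. The atom of $x$ is not among the latter, because $x$ is not short. So each $x\in\Gamma'$ belongs to $\Omega$ with probability at least $1/(8b_1N)$. For some marking, $\nu(\Omega)\ge1/(32b_1N)$.

For $x,x'\in\Omega$ and $1\le j\le2N$ we have $\operatorname{dist}(g^jx,x')\ge\varrho$. Thus the $(\varrho L^{-2N}/3)$-neighborhood of $\Omega$ has the required disjoint iterates. ∎

### 6.2. Staircase shears

**Proposition 6.3.** *For every $c\in(0,1]$ there is $\gamma>0$, depending only on $g$, $\nu$ and $c$, with the following property. Let $(H,Y,T,P,M)$ be a lever with $(2T+1)\nu(Y)\ge1/2$. Let $m\ge3$ be an integer, and assume*
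$$\pi a_\eta\le\epsilon P,\qquad 2m/\eta\le\epsilon M,\qquad c\le\nu(Y)\log(m-1),\qquad \nu(Y)\log(m+1)\le1 .$$
*Then for all large $N$ there is an $\epsilon$-move $H'$ of $H$ such that:*

1. *$(H',Y',T,P,M)$ is a lever for some $Y'\subset Y$ with $\nu(Y')\ge(1-O(\eta))\nu(Y)$.*
2. *There are a radius $r\in[e^{-N/\gamma},e^{-N}]$ and a set $Y^*$, with $\nu(Y^*)\ge\gamma/N$ and disjoint iterates for $|j|\le N$, such that*
$$H'_*\nu\big(B(H'x,r)\big)\le r^\Delta e^{-\gamma N}\qquad\text{for all }x\in Y^* .$$

**Proof.** **Step 1.** *Cells and profile.*

Let $\Lambda_1\subset\Lambda\cap\bigcup V_i$ be a compact set of measure at least $3/4$ on which the convergence in Lemma 6.1 is uniform. Apply Lemma 6.2 to $\Gamma_N\cap\Lambda_1$ to obtain $\Omega$. Put
$$w=L^{-2N}e^{-C_1N},\qquad u=L^{-3N}w,\qquad \rho=e^{-4N}u .$$
The random cylinders meeting $\Omega$ lie in $\widehat\Omega$, so they form an admissible family. For large $N$, the hypotheses on $m$ give
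$$e^{cN/2}\le(m-1)^k\le(m+1)^k\le e^N. \tag{6.1}$$

Let $\ell$ be a multiple of $4$. Choose a smooth function $\theta_\ell$ that vanishes for $|t|\le(1-\eta)/(2\ell)$ and satisfies
$$\theta_\ell(t+1/\ell)=\theta_\ell(t)+1/\ell,\qquad 0\le\theta_\ell'\le2/\eta .$$
Put $\varphi=\varphi_0\circ\theta_\ell$. This function is smooth, because $\theta_\ell$ is constant to infinite order wherever its value is a corner of $\varphi_0$. It is a profile with $S=2m/\eta$.

As $\ell\to\infty$, we have $G\to G^0$ uniformly. Fix $\ell$ so large that
$$\sup|G-G^0|\le\rho\omega/(2u). \tag{6.2}$$

Let $\mathcal S$ be the union of the open squares of side $(1-\eta)/\ell$ centered at the points of $\ell^{-1}\mathbb Z^2$. On each plateau of $\theta_\ell$, the function $\varphi$ takes a constant value in $\ell^{-1}\mathbb Z$. So **every $G_l$ permutes these squares by translations**. In particular, the set on which the compositions fail to be local translations does not grow with $k$.

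For each placement of the cells, let $H'=HK$ be given by Lemma 4.3.

**Step 2.** *Preimages of balls are thin tubes.*

Let $x\in\Omega$ be in regular position, say $x=\Phi(z,s)$. Put $\zeta_x=\omega z$, $\mathsf G=DG^0(\zeta_x)$ and $\beta=\|\mathsf G\|$.

Suppose that $Ky\in R(Kx;\rho,\rho)$. Since $\rho$ is much smaller than $u'$ and $w$, the point $y$ lies in the same cell, in the region where (4.4) holds. Define $\zeta_y$ in the same way as $\zeta_x$. By (6.2),
$$|G^0\zeta_y-G^0\zeta_x|\le2\rho\omega/u'\le e^{-3N}.$$
The inverse of $G^0$ is $e^N$-Lipschitz, so $|\zeta_y-\zeta_x|\le e^{-2N}$. By Lemma 4.4, $G^0$ is affine on this ball. Hence $y$ belongs to the tube
$$\mathcal T_x=\big\{y:\ \big|\mathsf G\big(e^{-i\vartheta}(z(y)-z(x))\big)\big|\le2\rho,\quad |s(y)-s(x)|\le\rho\big\}.$$

**Step 3.** *Averaging over directions.*

Condition on the position of $x$. Then $\mathsf G$ is fixed and $\vartheta$ is uniform. For $\xi\ne0$, the probability that $|\mathsf G(e^{-i\vartheta}\xi)|\le2\rho$ is at most $2\rho/(\beta|\xi|)$. It is zero if $|\xi|>2\rho\beta$.

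Summing over the dyadic radii $t=2^j\rho/\beta$ in $[\rho/\beta,4\rho\beta]$ gives
$$\mathbb E\,\nu(\mathcal T_x)\le\sum_t\frac{4\rho}{\beta t}\,\nu(R(x;t,\rho)).$$
There are $O(N)$ radii, and all are exponentially small in $N$. By Lemma 6.1, $\nu(R(x;t,\rho))\le t^\delta\rho^{\delta'}e^{o(N)}$. The largest resulting term occurs at an endpoint of the range. Therefore
$$\mathbb E\,\nu(\mathcal T_x)\le\rho^\Delta\,\beta^{-\min\{\delta,\,2-\delta\}}e^{o(N)}\le\rho^\Delta e^{-2c'N+o(N)},\qquad c'=\tfrac c4\min\{\delta,2-\delta\}>0,$$
where we used (6.1).

Call $x\in\Omega$ *successful* if it is in regular position and $\nu(\mathcal T_x)\le\rho^\Delta e^{-3c'N/2}$. By (4.5) and Markov's inequality, each $x\in\Omega$ is successful with probability at least $5/6$, since $\eta$ is small. So with probability at least $2/3$, the set $Y^*$ of successful points has measure at least $\nu(\Omega)/2$.

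Take $r=\rho/C'_H$, where the constant $C'_H\ge1$ is so large that $H^{-1}B(HKx,r)\subset R(Kx;\rho,\rho)$. Then (2) holds for large $N$, with $\gamma$ depending only on $c'$, $C_1$ and $L$.

**Step 4.** *Survival of the lever.*

Let $\Omega_{\rm bad}$ be the set of points $\Phi(z,s)$ of the cells for which $(z,s)$ is outside the core or $\omega z\notin\mathcal S$. It is contained in $\widehat\Omega$, and $\nu(\widehat\Omega)\le1/(2N+1)$. By (4.5), with probability at least $2/3$ we have $\nu(\Omega_{\rm bad})\le O(\eta)/(2N+1)$. Fix a placement satisfying both this bound and the conclusion of Step 3.

By Lemma 4.3(1), the map $K_j$ is a rigid motion near each core point with $\omega z\in\mathcal S$. Hence, outside $\bigcup_{|j|\le N}g^j\Omega_{\rm bad}$,
$$DH'=DH\cdot\operatorname{diag}(e^{i\theta},1)+o(1)$$
for some angle $\theta$ depending on the point. By Remark 4.2, the lever conditions persist at every $y\in Y$ outside $\bigcup_{|j|\le N+T}g^j\Omega_{\rm bad}$.

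For large $N$, an orbit visits $Y$ at most $2(2N+1)/(2T+1)$ times during $|j|\le N+T$. So the discarded part of $Y$ has measure at most $O(\eta)/(2T+1)\le O(\eta)\nu(Y)$. A compact subset of the remainder gives (1). ∎

## 7. Proofs of the main results

### 7.1. Proof of Theorem 3.4

**Step 1.** *Construction of $f$.*

Let $C_0\ge1$ bound the constants $O(\eta)$ in Propositions 5.1 and 6.3. Choose positive sequences $\epsilon_n$ and $\eta_n$, $n\ge0$, with small sums and with $\prod(1-3C_0\eta_n)\ge1/2$. Choose integers $P_n\ge\max\{3,\pi a_{\eta_n}\}/\epsilon_n$.

For $H=\mathrm{id}$, every point is neutral and $\frac12$-soft. So there is a lever $(\mathrm{id},Y_0,P_0,P_0,\frac12)$. Apply Proposition 5.1 to it with $\eta_0$, $\epsilon_0$ and $m=3$. This gives levers of arbitrarily large height, with rate at least $c_1=\frac12\nu(Y_0)\log2$. Put
$$c_{n+1}=(1-3C_0\eta_n)c_n,\qquad\text{so that } c_1/2\le c_n\le1 .$$

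For $n\ge1$ we construct levers $(H_n,Y_n,T_n,P_n,M_n)$ such that
$$T_n\ge n,\qquad (2T_n+1)\nu(Y_n)\ge\tfrac12,\qquad \nu(Y_n)\log M_n=c_n .$$
The last equality is arranged by decreasing $M_n$. It forces $M_n$ to be large when $T_n$ is large. We take $T_n$ so large that $m_n=\lfloor\epsilon_n\eta_nM_n/2\rfloor$ satisfies
$$m_n\ge3,\qquad \log(m_n-1)\ge(1-\eta_n)\log M_n .$$

Suppose the $n$-th lever is given. If the hypotheses of part (4) hold, first apply Proposition 6.3 with $\eta_n$, $\epsilon_n$, $m_n$ and $c=c_1/4$. Denote its output by $H_n'$, $Y_n^*$, $r_n$ and $N_n\ge n$. Otherwise put $H'_n=H_n$.

Then apply Proposition 5.1 with $\eta_n$, $\epsilon_n$, $m_n$ and $P'=P_{n+1}$. The new rate is at least
$$(1-C_0\eta_n)^2(1-\eta_n)c_n\ge c_{n+1},$$
so the induction continues.

Let $L_n\ge2$ be a bi-Lipschitz constant of $H_n$, and put $\rho_n=L_n^{-n}$. Each move can be made as $C^0$-small as we wish, after all earlier choices. We can therefore ensure that $H_n$ and $H_n^{-1}$ converge uniformly, and that the limit homeomorphism $H$ satisfies
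$$\operatorname{dist}_{C^0}(H,H_n)\le\rho_n^2,\qquad \operatorname{dist}_{C^0}(H,H_n')\le r_n/4 . \tag{7.1}$$

Since $\sum\epsilon_n$ is small, the maps $f_n=H_ngH_n^{-1}$ converge in the $C^1$ topology to a diffeomorphism $f$ as close to $g$ as desired. We have $fH=Hg$.

**Step 2.** *Periodic orbits.*

If $g^qp=p$, then $Df_n^q(H_np)$ is conjugate to $Dg^q(p)$ and converges to $Df^q(Hp)$. This proves (1).

**Step 3.** *Lyapunov exponents.*

The cocycles $Df_n(H_nx)$ over $g|_\Lambda$ are block triangular, and they converge uniformly to $Df(Hx)$. The blocks $J$ of $DH_n$ in (2.1) converge uniformly to invertible matrices. So the lower block of the limit cocycle is continuously cohomologous to $Dg|_F$, and has the same exponents.

Write the upper blocks as $\lambda\mathcal A_n\to\lambda\mathcal A$. Then $|\det\mathcal A|=1$, so $\mathcal A$ has exponents $\pm\kappa$. We must show that $\kappa>0$.

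Let $C_n=DH_n|_E$. Take $y\in Y_n$ and a neutral time $0<j\le T_n$. By (4.1), $\|C_n(y)^{-1}\|=\|C_n(y)\|\ge\sqrt{M_n}$. Moreover,
$$\mathcal A_n^j(y)=C_n(g^jy)\,O\,C_n(y)^{-1}$$
with $O$ orthogonal. It follows that $\|\mathcal A^j_n(y)\|\ge\sqrt{M_n}/2$.

Fix $q\ge1$, and let $a$ bound $\log\|\mathcal A_n\|$ for all $n$. Cut $[0,j)$ into blocks of length $q$, and average over the $q$ possible offsets. Since $\log\|\mathcal A_n^q\|\ge0$, we obtain
$$\tfrac12\log M_n-\log2\le\frac1q\sum_{t=0}^{T_n}\log\|\mathcal A_n^q(g^ty)\|+2qa .$$
Integrate over $Y_n$, whose iterates are disjoint:
$$\frac1q\int\log\|\mathcal A^q_n\|\,d\nu\ge\frac{c_n}2-(\log2+2qa)\,\nu(Y_n).$$
Now $\nu(Y_n)\to0$. Letting first $n\to\infty$ and then $q\to\infty$ gives $\kappa\ge c_1/4$. This proves (2).

**Step 4.** *Strong stable manifolds.*

Let $x\in\Lambda$ and $y\ne x$, and suppose that the $f$-orbits of $Hx$ and $Hy$ are forward asymptotic. Then so are the $g$-orbits of $x$ and $y$. They eventually lie in common plaques, so $\operatorname{dist}(g^jx,g^jy)\asymp\lambda^j$.

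Choose $j_n$ with $\lambda^{j_n}\asymp\rho_n$. Since $L_n=\rho_n^{-1/n}$, inequality (7.1) gives
$$\operatorname{dist}(f^{j_n}Hx,f^{j_n}Hy)\ge\mathrm{const}\cdot\rho_n^{1+1/n}-2\rho_n^2=\lambda^{j_n(1+o(1))}.$$
Hence $Hy\notin\mathcal W^\chi_f(Hx)$ for any $\chi<\log\lambda$. This proves (3).

**Step 5.** *Pointwise dimension.*

By (7.1), the ball $B(Hx,2\rho_n)$ contains $H\big(B(x,\rho_n^{1+1/n})\big)$ for large $n$. Lemma 6.1 then gives $\underline{\dim}_\mu(Hx)\le\Delta$ for almost every $x$.

For $x\in Y_n^*$, Proposition 6.3 and (7.1) give
$$\mu(B(Hx,r_n/2))\le r_n^\Delta e^{-\gamma N_n},$$
with $\gamma$ independent of $n$.

Let $L_f\ge2$ be a Lipschitz constant of $f^{-1}$. Fix $\theta\in(0,1)$ with $\theta\Delta\log L_f\le\gamma/4$, and put $r_n'=\frac12r_nL_f^{-\theta N_n}$. For $0\le j\le\theta N_n$, the map $f^{-j}$ sends $B(f^jHx,r_n')$ into $B(Hx,r_n/2)$. So for large $n$,
$$\mu\big(B(f^jHx,r_n')\big)\le(r_n')^\Delta e^{-\gamma N_n/2}\le(r_n')^{\Delta+\gamma'} .$$
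Here $\gamma'>0$ is independent of $n$, because $\log(1/r_n')=O(N_n)$.

For each $n$, these points $f^jHx$ form a set of measure at least $\theta\gamma$. So a set of positive measure belongs to infinitely many of these sets. On it, $\overline{\dim}_\mu\ge\Delta+\gamma'$. By ergodicity this holds almost everywhere, which proves (4). ∎

### 7.2. Proof of Theorem 3.1

Apply Theorem 3.4 to $g=A$, with linear charts and with $\nu$ equal to volume. Leafwise maps then preserve volume, so $H$ and $f$ do as well. The diffeomorphism $f$ is Anosov because it is $C^1$-close to $A$. The three properties follow from parts (1)–(3) of Theorem 3.4. ∎

### 7.3. Proof of Theorem 3.2

In Example 2.2, choose $\phi$ with $\phi(0)=0$ and $\partial_e\phi(0)\ne0$. Let $\nu$ be the SRB measure of $g=g_\phi$. It is ergodic, has positive entropy, and its basin has full volume [Bow].

If $\nu$ had maximal entropy, then $\log\|Dg|_{E^u}\|$ would be cohomologous to the constant $h_{\rm top}(g)=2|\log\lambda|$ [Bow]. This fails at the fixed point $0$. Hence $0<h<2|\log\lambda|$, and Theorem 3.4(4) applies.

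The basin of $\mu=H_*\nu$ for $f$ is the image under $H$ of the basin of $\nu$ for $g$. The latter is a union of stable leaves of $g$, and $H$ preserves each of these leaves. So the two basins coincide, and $\mu$ is physical with a basin of full volume. ∎

### 7.4. Proof of Theorem 3.3

A dominated splitting into lines persists under $C^1$ perturbation, and so does transitivity of an Anosov diffeomorphism. With such a splitting, each exponent is the integral of a continuous function. Periodic measures are dense [Si], so (1) implies (2).

Suppose that (1) fails. By Lemma A.1 below, there is $g$ arbitrarily close to $f_0$ with a flat horseshoe. Apply Theorem 3.4 to a nonatomic ergodic measure $\nu$ on this horseshoe.

Let $i-1$ be the number of exponents of $\nu$ larger than $\log\lambda$. Then
$$\Theta_i(f,\mu)\ge\Theta_i(g,\nu)+\kappa .$$
If periodic measures $\mu_l$ of $f$ converge to $\mu$, then $\nu_l=H^{-1}_*\mu_l$ converges to $\nu$. By Theorem 3.4(1) and upper semicontinuity,
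$$\limsup_l\Theta_i(f,\mu_l)=\limsup_l\Theta_i(g,\nu_l)\le\Theta_i(g,\nu).$$
So $\mu$ does not have periodic approximation, and (2) fails.

If $d=3$, we may assume that $\lambda<1$, after replacing $g$ by its inverse if necessary. Then $E$ is the stable bundle of the horseshoe. Choose $\nu$ with small positive entropy, and use parts (3) and (4) of Theorem 3.4 as well. ∎

## Appendix A: Flat horseshoes

We use two known perturbation results.

*Franks' lemma* [Fr]. Suppose that at finitely many points we are given linear maps close to the derivatives of a diffeomorphism. Then there is a $C^1$-small perturbation, supported arbitrarily near these points and not changing their images, that is affine near each of them in given charts, with the prescribed linear part.

*Bonatti–Díaz–Pujals* [BDP, Lemma 1.9 and Proposition 2.4], combined with Franks' lemma. Suppose a homoclinic class has no dominated splitting whose first bundle has dimension $i$. Then an arbitrarily $C^1$-small perturbation has a periodic point whose $i$-th and $(i+1)$-th eigenvalues, ordered by modulus, are non-real conjugates. Their modulus differs from that of all the other eigenvalues.

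**Lemma A.1.** *A transitive Anosov diffeomorphism with no dominated splitting into lines is a $C^1$ limit of diffeomorphisms having a flat horseshoe.*

**Proof.** The whole manifold is a homoclinic class, and domination fails for some index. So after a perturbation $g$ has a periodic point $p$ as above. Write the splitting along its orbit as $F^-\oplus E\oplus F^+$, in increasing order of moduli, where $E$ is the plane of the non-real pair. Put $F=F^-\oplus F^+$.

By Franks' lemma, we may assume that $g$ is linear in charts around this orbit. We choose the charts so that each step acts on $E=\mathbb C$ as $\lambda$ times an orthogonal map.

Let $y_j=g^jy$ be a transverse homoclinic orbit of $p$. Transport the flag $F^+\subset E\oplus F^+$ along it from the distant past, and the flag $F^-\subset F^-\oplus E$ from the distant future. After a small change of the derivative at one point $y_j$, these flags are transverse. Their intersections define an invariant splitting $E_j\oplus F_j$ along the orbit, which converges to $E\oplus F$ as $j\to\pm\infty$.

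For large $|j|$, identify $E_j$ with $E$ by projection along $F$. This projection commutes with the linear maps, so $Dg|_{E_j}$ is $\lambda$ times an orthogonal map. Therefore, for large $n$, the derivative from $E_{-2n}$ to $E_n$ has the form $\lambda^{3n}O_1BO_2$. Here $O_1,O_2$ are orthogonal, and $B$ is a positive diagonal matrix independent of $n$.

We now make two corrections, both of which tend to the identity as $n\to\infty$.

- For $n\le j<2n$, compose $Dg|_{E_j}$ with suitable orthogonal conjugates of $B^{-1/n}$, leaving $Dg|_{F_j}$ unchanged. This cancels $B$.
- At the two ends, use the projections to replace $E_{\pm2n}\oplus F_{\pm2n}$ by $E\oplus F$.

The corrected derivative from $y_{-2n}$ to $y_{2n}$ is block diagonal, and it acts on $E$ as $\lambda^{4n}$ times an orthogonal map. Realize these corrections by Franks' lemma, with $g$ affine near the points $y_j$, $-2n\le j<2n$.

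Cover the union of the orbits of $p$ and $y$ by finitely many disjoint small open sets. Use the linear charts near the orbit of $p$ and near $y_j$ for $|j|\ge2n$. Near the remaining points $y_j$, transport the chart at $y_{-2n}$ by $g$, rescaling $z$ by $\lambda$ at each step.

In these charts, $g$ has the form required by Definition 2.1 on a neighborhood of the two orbits. By the Birkhoff–Smale theorem, this neighborhood contains a horseshoe. ∎
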